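\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Reducts of the $D$-relation on the ends of a tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodirsky and Macpherson showed that the $D$-relation on a countable dense set of ends
of the trivalent tree has no proper non-trivial group-reducts and no proper non-trivial
definable reducts. We prove both statements by one short elementary argument, which
shows that $D$ is first-order definable from every non-trivial relation invariant under
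its automorphism group. The classification of Jordan groups is not used. The argument
extends to regular trees of any finite valency at least three.
\end{abstract}

\section{Introduction}
\label{sect:intro}

The reducts of a countable structure $\calM$ can be studied through formulas or through
automorphisms. Let $\calN$ be a structure with the same domain $M$ as $\calM$. In the
terminology of \cite{bm}, $\calN$ is a {\em definable reduct} of $\calM$ if all its
$\emptyset$-definable relations are $\emptyset$-definable in $\calM$. It is then
{\em proper} unless the converse also holds, and {\em trivial} if these relations can
all be defined from equality alone. On the other hand, $\calN$ is a {\em group-reduct}
of $\calM$ if $\Aut(\calN)\geq\Aut(\calM)$. In this sense it is {\em proper} if the
inclusion is strict, and {\em trivial} if $\Aut(\calN)=\Sym(M)$.

When $\calM$ is $\omega$-categorical the two notions agree, and there may well be only
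finitely many reducts, as for the rational order \cite{cam} and the random graph
\cite{thomas}. Junker and Ziegler \cite{jz} asked whether failure of
$\omega$-categoricity forces the existence of infinitely many. Bodirsky and Macpherson
\cite{bm} showed that it does not, using the following structure, which carries a
$D$-relation in the sense of Adeleke and Neumann \cite{an}.

\begin{example}\label{mainex}
Let $T$ be the tree in which every vertex has three neighbours. An {\em end} of $T$ is a
class of one-way infinite paths, two paths being identified when they share a tail.
Distinct ends $x,y$ are joined by a unique two-way infinite path, the {\em line}
$l(x,y)$. Deleting an edge divides $T$ into two {\em half-trees}. Fix a countable set
$M$ of ends which is {\em dense}, meaning that each half-tree has an end in $M$. For
$x,y,z,w\in M$, let $D(x,y;z,w)$ hold when $\{x,y\}\cap\{z,w\}=\emptyset$ and, in
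addition, $x=y$, or $z=w$, or the lines $l(x,y)$ and $l(z,w)$ are disjoint. From now on
$\calM:=(M,D)$.
\end{example}

Our purpose is to give a short self-contained proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{bm}}]\label{reducts}
\leavevmode
\begin{enumerate}
\item[(1)] Every proper group-reduct of $\calM$ is trivial.
\item[(2)] Every proper definable reduct of $\calM$ is trivial.
\end{enumerate}
\end{theorem}

We obtain both parts from a single stronger statement.

\begin{theorem}\label{strong}
Let $\calN$ be a group-reduct of $\calM$, and suppose that some $\emptyset$-definable
relation of $\calN$ cannot be defined from equality alone. Then $D$ is
$\emptyset$-definable in $\calN$.
\end{theorem}

In \cite{bm} the two parts have separate proofs. Part (1) rests on the
Adeleke--Macpherson classification of infinite primitive Jordan groups \cite{am}. Part
(2) begins with a description of the definable subsets of $M$, which depends on an
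Ehrenfeucht--Fra\"iss\'e game. It goes on to define the family of {\em cones} (see
Section~\ref{sect:cones}) in the reduct, by a reduction to formulas with four parameters
and a case analysis of the sets that these define.

From the proof of (2) in \cite{bm} we keep the plan of defining the cones, and the use
of unions of translates of a definable set. Our Claim~\ref{far} is essentially Claim~5
of \cite{bm}, with the same idea of proof, and our `quasi-cones' correspond to the
formulas $\psi_1,\psi_2,\psi_3$ there. The simplification comes from two changes. First,
a covering argument (Claim~\ref{outside}) reaches the conclusion of Claims~2 and~3 of
\cite{bm} in one step. It needs no description of the definable sets, so it works for
arbitrary invariant relations; this removes both the game and the classification.
Second, by choosing a closest pair of lines (Claim~\ref{three}) we define a cone from
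just three parameters, and 3-transitivity then finishes the proof. This replaces
Claims~4, 6 and~7 of \cite{bm} and the analysis which follows them.

In the language of permutation groups, Theorem~\ref{reducts}(1) says that $\Aut(\calM)$
is {\em maximal-closed}: it is maximal among the proper subgroups of $\Sym(M)$ which are
closed under pointwise convergence. Further maximal-closed groups have been found among
projective and affine groups by Bogomolov and Rovinsky \cite{br} and by Kaplan and Simon
\cite{ks}, the latter again by means of \cite{am}. Agarwal and Kompatscher \cite{ak}
obtained continuum many from the Henson digraphs.

Section~\ref{sect:cones} constructs the automorphisms that we need, and
Section~\ref{sect:proof} proves the two theorems. In Section~\ref{sect:other} we treat
trees of larger valency.

\section{Cones and Jordan sets}
\label{sect:cones}

A {\em cone} is the set of those elements of $M$ which are ends of a given half-tree.
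Cones are infinite, by density, and are closed under complementation. For a vertex $p$,
the three components of $T\setminus\{p\}$ partition $M$ into the three {\em cones at
$p$}. Any three distinct elements of $M$ lie in three different cones at exactly one
vertex, their {\em centre}. If $A\subset M$ is finite and $x\in M\setminus A$, then an
edge sufficiently far towards $x$ gives a cone which contains $x$ and misses $A$. Since
two lines are disjoint precisely when they lie on opposite sides of some edge, we have
\begin{equation}\label{eq:D}
D(x,y;z,w)\iff\text{some cone contains $x,y$ and contains neither $z$ nor $w$.}
\end{equation}

Let $G$ be the group of automorphisms of $T$ which map $M$ onto itself. It acts on $M$,
on the right, by automorphisms of $\calM$. The pointwise stabiliser of $A\subseteq M$ is
written $G_{(A)}$. The following properties are known (compare
\cite[Lemma 2.2 and Remark 2.4]{bm}); part (ii) says that cones are {\em Jordan sets}.

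\begin{lemma}\label{auts}
\leavevmode
\begin{enumerate}
\item[(i)] $G$ is $3$-transitive on $M$, and transitive on the set of cones.
\item[(ii)] For each cone $U$, the group $G_{(M\setminus U)}$ is transitive on $U$.
\item[(iii)] Any two cones $V,W$ at the same vertex are interchanged by an element of
$G$ which fixes $M\setminus(V\cup W)$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a half-tree, rooted at its vertex on the deleted edge. Let $U$ be its cone,
and let $x\in U$. Enumerate $U$ in order type $\omega$, starting with $x$. For each
vertex $p$ of $B$, let $m(p)$ be the first element of $U$ whose path from the root
passes through $p$. Give the label $0$ to the edge leaving $p$ towards $m(p)$, and the
label $1$ to the edge from $p$ to its other child. This identifies $B$ with the tree of
finite binary words. As $m(p0)=m(p)$, the end $m(p)$ becomes the sequence $p000\ldots$.
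Each $y\in U$ has finitely many predecessors in the enumeration, so equals $m(p)$ for
$p$ far enough towards $y$. Thus $U$ becomes the set of eventually zero sequences, and
$x$ becomes the zero sequence.

Consequently, given cones $U,U'$ and points $x\in U$ and $x'\in U'$, there is an
isomorphism of the corresponding rooted half-trees which takes $U$ onto $U'$ and $x$ to
$x'$. For (i), combine three such isomorphisms at the centres of two triples, or two of
them on the two sides of an edge. For (ii), take $U'=U$ and extend by the identity. For
(iii), use an isomorphism taking $V$ onto $W$, its inverse, and the identity elsewhere.
\end{proof}

\section{Proof of Theorem~\ref{reducts} -- both kinds of reduct}
\label{sect:proof}

{\em Proof of Theorem~\ref{strong}.}
All formulas are in the language of $\calN$ and are interpreted in $\calN$. We write
$\phi(M,\bar a)$ for the set defined by $\phi(x,\bar a)$. Since $G$ acts by
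automorphisms of $\calN$, we have $\phi(M,\bar a)^g=\phi(M,\bar a^g)$ for $g\in G$. Say
that a tuple {\em avoids} a set $Y$ if none of its entries lies in $Y$, and that a set
$X$ {\em splits} $Y$ if both $Y\cap X$ and $Y\setminus X$ are non-empty. By
Lemma~\ref{auts}(ii),
\begin{equation}\label{eq:split}
\text{if $\bar a$ avoids a cone $U$, then no set definable over $\bar a$ splits $U$.}
\end{equation}

\begin{claim}\label{outside}
There is a formula $\phi(x,\bar y)$ such that each cone $U$ equals $\phi(M,\bar a)$ for
some $\bar a$ avoiding $U$.
\end{claim}

\begin{proof}
By hypothesis, some formula distinguishes two tuples which satisfy the same equalities.
After identifying variables, we may assume that each tuple has distinct entries. Pass
from one to the other by way of a third such tuple, disjoint from both, changing one
entry at a time. The entries remain distinct, and at some step the truth value changes.
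This gives a set $X=\theta(M,\bar a)$ and points $b\in X$ and $c\notin X$, neither
occurring in $\bar a$. Choose cones $V\ni b$ and $W\ni c$ which $\bar a$ avoids. By
\eqref{eq:split},
\[
V\subseteq X\subseteq M\setminus W.
\]

The group $G_{(W)}$ is transitive on the cone $M\setminus W$, so the images of $V$ under
this group cover $M\setminus W$. There are only finitely many such images, say
$V^{g_1},\ldots,V^{g_m}$ with $g_i\in G_{(W)}$, because $T$ is locally finite and
$G_{(W)}$ fixes a vertex (the centre of any three points of $W$). Hence
$M\setminus W=X^{g_1}\cup\cdots\cup X^{g_m}$. So $W$ is defined by
$\bigwedge_{i=1}^m\neg\theta(x,\bar a^{g_i})$, and the parameters avoid $W$. As $G$ is
transitive on cones, the same formula serves for every cone.
\end{proof}

Fix such a formula $\phi$, and let $n$ be the length of $\bar y$. Consider the following
conditions on a set $X\subseteq M$:
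\begin{enumerate}
\item[(a)] $X=\phi(M,\bar a)$ for some $\bar a$ avoiding $X$;
\item[(b)] if $\bar b$ avoids $X$, then $\phi(M,\bar b)$ does not split $X$.
\end{enumerate}
Call $X$ a {\em quasi-cone} if both $X$ and $M\setminus X$ satisfy (a) and (b). By
Claim~\ref{outside} and \eqref{eq:split}, every cone is a quasi-cone. The assertion
`$\phi(M,\bar y)$ is a quasi-cone' is a first-order condition on $\bar y$, so the
relation
\[
Q(u,v;x,y)\ :\Longleftrightarrow\ \text{no quasi-cone splits both $\{u,v\}$ and $\{x,y\}$}
\]
is $\emptyset$-definable in $\calN$.

\begin{claim}\label{far}
Let $u\neq v$ and $x\neq y$.
\begin{enumerate}
\item[(i)] If $Q(u,v;x,y)$ holds, then $l(u,v)$ and $l(x,y)$ are disjoint.
\item[(ii)] If these lines are at distance at least $2n+2$, then $Q(u,v;x,y)$ holds.
\end{enumerate}
\end{claim}

\begin{proof}
(i) In a trivalent tree, lines which meet have a common edge. Either cone determined by
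that edge splits both pairs.

(ii) Suppose that a quasi-cone $X$ splits both pairs, and let $\bar a$ and $\bar a'$
witness (a) for $X$ and $M\setminus X$ respectively. At each interior vertex of the
shortest path between the lines there are a cone $U$ containing $u,v$, a cone $V$
containing $x,y$, and a third cone $W$. These third cones are pairwise disjoint, and
there are at least $2n+1$ of them. So we can choose the vertex so that $\bar a$ and
$\bar a'$ both avoid $W$. By \eqref{eq:split}, $X$ does not split $W$. Exchanging the
roles of $X$ and its complement if necessary, assume that $X\cap W=\emptyset$.

Let $g\in G_{(U)}$ interchange $V$ and $W$. Each entry of $\bar a$ lies in
$U\setminus X$ or in $V$, so each entry of $\bar a^g$ lies in $U\setminus X$ or in $W$.
Thus $\bar a^g$ avoids $X$. However, $\phi(M,\bar a^g)=X^g$ contains $X\cap U$ and is
disjoint from $W^g=V$. Since $X$ meets both $U$ and $V$, the set $\phi(M,\bar a^g)$
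splits $X$, contrary to (b).
\end{proof}

Now put
\[
\chi(x;u,v,s)\ :=\ \exists y\,\big(Q(u,v;s,y)\wedge Q(u,v;y,x)\big).
\]

\begin{claim}\label{three}
There are distinct $u,v,s\in M$ such that $\chi(M;u,v,s)$ is a cone.
\end{claim}

\begin{proof}
Fix distinct $u,v$, and write $x\sim y$ for $Q(u,v;x,y)$. This relation is reflexive,
symmetric, and invariant under the elements of $G$ fixing $u$ and $v$. By density and
Claim~\ref{far}(ii), there are distinct $s,t$ with $s\sim t$. Choose them so that the
distance from $l(s,t)$ to $l(u,v)$ is least possible. By Claim~\ref{far}(i) this
distance is positive. Let $p$ be the vertex of $l(s,t)$ nearest to $l(u,v)$, and let
$U_s,U_t$ be the cones at $p$ containing $s,t$. The third cone at $p$ contains $u$ and
$v$, and its complement $U:=U_s\cup U_t$ is a cone. We show that $U=\chi(M;u,v,s)$.

Apply Lemma~\ref{auts}(ii) to $U_s$ and to $U_t$. From $s\sim t$ we get
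$s\sim t\sim x$ for all $x\in U_s$, and $s\sim s\sim x$ for all $x\in U_t$. Hence
$U\subseteq\chi(M;u,v,s)$.

Conversely, if $x\in U$ and $y\notin U$, then $l(x,y)$ passes through the neighbour of
$p$ in the direction of $l(u,v)$. It is therefore closer to $l(u,v)$ than $l(s,t)$ is,
and so $x\not\sim y$. Thus a $\sim$-path starting at $s$ cannot leave $U$, which gives
$\chi(M;u,v,s)\subseteq U$.
\end{proof}

By Claim~\ref{three} and Lemma~\ref{auts}(i), the sets $\chi(M;u,v,s)$, for distinct
$u,v,s\in M$, are exactly the cones. So by \eqref{eq:D}, $D(x,y;z,w)$ holds if and only
if there are distinct $u,v,s$ with
\[
\chi(x;u,v,s)\wedge\chi(y;u,v,s)\wedge\neg\chi(z;u,v,s)\wedge\neg\chi(w;u,v,s).
\]
This defines $D$ in $\calN$ without parameters. \hfill$\Box$

\begin{proof}[Proof of Theorem~\ref{reducts}]
(1) If $\calN$ is a group-reduct with $\Aut(\calN)\neq\Sym(M)$, then it satisfies the
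hypothesis of Theorem~\ref{strong}. Hence $\Aut(\calN)$ preserves $D$, and so equals
$\Aut(\calM)$.

(2) A non-trivial definable reduct is a group-reduct, and also satisfies the hypothesis
of Theorem~\ref{strong}. Hence it defines $D$ without parameters, and is not proper.
\end{proof}

\section{Other regular trees}
\label{sect:other}

Example~\ref{mainex} makes sense for regular trees of higher valency. In
\cite[Remark 4.2]{bm} it is stated that Theorem~\ref{reducts}(1) remains true for these,
and the analogue of (2) is expected but left unchecked. Small changes to the argument
above establish both when the valency is finite.

\begin{theorem}\label{valency}
Theorems~\ref{reducts} and~\ref{strong} hold when $T$ is the regular tree of any finite
valency $k\geq 3$.
\end{theorem}

\begin{proof}
There are now $k$ cones at each vertex. Equation \eqref{eq:D} still holds, as does
Lemma~\ref{auts}: label the edges to the remaining children $1,\ldots,k-2$, and combine
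$k$ isomorphisms at a centre. Claim~\ref{outside} is unaffected. The conclusion of
Claim~\ref{far}(i) becomes that the lines have no common edge. In the proof of
Claim~\ref{far}(ii), choose the vertex so that $\bar a$ and $\bar a'$ avoid all its
cones other than $U$ and $V$, and let $W$ be any one of these.

In Claim~\ref{three}, choose $s,t,p$ as before; it is now possible that $p\in l(u,v)$.
Write $U_x$ for the cone at $p$ containing $x$, and put $U:=M\setminus(U_u\cup U_v)$.
Then $s,t\in U$, and by Lemma~\ref{auts}(ii) and (iii), $x\sim y$ whenever $x,y\in U$
lie in different cones at $p$. If $x\in U$ and $y\notin U$, then $l(x,y)$ either is
closer to $l(u,v)$ than $l(s,t)$ is, or shares an edge with $l(u,v)$; in both cases
$x\not\sim y$. So again $\chi(M;u,v,s)=U$.

If $p\notin l(u,v)$, then $U_u=U_v$, so $U$ is a cone. Otherwise $p$ is the centre of
$u,v,s$, and 3-transitivity gives $\chi(M;u,s,v)=M\setminus(U_u\cup U_s)$. The cone
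$U_s$ is then defined by $\chi(x;u,v,s)\wedge\neg\chi(x;u,s,v)$. In either case a cone
is definable from three distinct parameters, and the proof ends as in
Section~\ref{sect:proof}.
\end{proof}

The covering argument of Claim~\ref{outside} depends on local finiteness, so it leaves
open the following case.

\begin{question}
Does Theorem~\ref{strong} hold for the regular tree of valency $\aleph_0$?
\end{question}

\end{document}
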